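\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\rv}[1]{\boldsymbol{#1}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\parP}{{\oplus\mathsf{P}}}
\newcommand{\NC}{\mathsf{NC}_1}
\newcommand{\FML}{\mathsf{FML}}
\newcommand{\PFML}{\mathsf{PFML}}
\newcommand{\MCSP}{\mathsf{MCSP}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\Enc}{\mathit{Enc}}
\newcommand{\Ker}{\mathit{ker}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ap}[2]{n^{-#1}\text{-}#2}

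\title{\bf Sharp and lossless general magnification\\ of formula lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atserias and M\"uller showed that $\NP$ has no formulas of fixed polynomial size if approximating some sparse $\NP$ problem to within $n^{-\epsilon}$ requires formulas of size $n^{1+2\epsilon+\Omega(1)}$. We lower the exponent to $1+\epsilon$ and prove a matching lower bound for every $\epsilon$. More generally, the sharp exponent for formulas with $\beta\log n$ random bits is $\max\{1+\epsilon-\beta,2\epsilon\}$.

We then treat every sparsity $2^{n^\gamma}$ and show that magnification can be reversed without loss. An exact identity expresses the formula-size exponent of sparse $\NP$ problems by that of arbitrary ones. It holds for all $\epsilon,\gamma$ for probabilistic formulas, and for $\epsilon+\gamma\ge1$ for deterministic formulas. We also prove lower bounds for approximating the Minimum Circuit Size Problem, for all $\epsilon,\gamma$, such that any improvement of the exponent gives supercubic formula lower bounds for $\NP$.
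\end{abstract}

\section{Introduction}

{\em Formulas} are built from variables and constants by $\neg$ and binary $\wedge,\vee$. Their {\em size} is the number of leaves; counting gates instead changes minimal sizes only by a constant factor. A promise problem is in $\FML[s]$ if on all large lengths $n$ some formula of size $\le s(n)$ accepts its YES instances and rejects its NO instances. We write $\NC=\FML[n^{O(1)}]$.

For $\PFML[s]$ we allow a random formula of size $\le s(n)$. It must accept each YES instance with probability $1$ and each NO instance with probability $\le1/4$. For a real $\beta\ge0$, the class $\PFML_\beta[s]$ requires this random formula to be drawn uniformly from a list of at most $n^\beta$ formulas. Thus $\PFML_0=\FML$, and the conjunction of the list witnesses
\begin{equation}\label{eq:and}
\PFML_\beta[s]\subseteq\FML[n^\beta s].
\end{equation}
A size bound $n^{a+o(1)}$ means that $n^{a+\delta}$ suffices for every $\delta>0$.

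\subsection{General magnification}

A magnification theorem, in the sense of Oliveira and Santhanam \cite{os}, derives a strong lower bound from a seemingly weak one, its {\em threshold}. Early examples concern $\MCSP[\sigma]$, the set of strings of length $n=2^\ell$ that are truth tables of circuits of size $\le\sigma(\ell)$. A {\em general} magnification theorem applies to every sparse problem in $\NP$. Here, $Q$ is {\em $f$-sparse} if it has at most $f(n)$ members of each large length $n$.

Chen, Jin and Williams proved general magnification with threshold $n^3$ for formulas \cite{sparse} and $n^2$ for probabilistic formulas \cite{sharp}. Atserias and M\"uller \cite{am} extended both results to the approximation problem $\ap\epsilon Q$, where $0<\epsilon\le1$. Its YES instances are the members of $Q$. Its NO instances are the $x\in\{0,1\}^n$ at Hamming distance $\ge n^{1-\epsilon}$ from every member of $Q\cap\{0,1\}^n$. For $\epsilon=1$ this is $Q$ itself.

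\begin{theorem}[{\cite[Theorem 9]{am}}]\label{thm:am}
Suppose some $\epsilon>0$ and some $2^{n^{o(1)}}$-sparse $Q\in\NP$ satisfy
\[
\text{(a) }\ \ap\epsilon Q\notin\FML[n^{1+2\epsilon+o(1)}]\qquad\text{or}\qquad
\text{(b) }\ \ap\epsilon Q\notin\PFML[n^{2\epsilon+o(1)}].
\]
Then $\NP\not\subseteq\FML[n^c]$ for all $c\in\N$.
\end{theorem}

Threshold (b) is {\em sharp}: with any smaller exponent, the lower bound is provable for $Q=\MCSP[2^{\sqrt\ell}]$ \cite[Theorem 10]{am}. So a magnification theorem with a smaller exponent would establish its conclusion outright.

Two questions remain. First, what is the sharp threshold in (a)? Second, what does a lower bound for a denser problem imply? For $2^{n^\gamma}$-sparse $Q$, the proof in \cite[Section 4.3]{am} turns $\NP\subseteq\FML[n^c]$ into deterministic and probabilistic formulas for $\ap\epsilon Q$ with size exponents
\begin{equation}\label{eq:old}
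1+2\epsilon+(c-1)\gamma\qquad\text{and}\qquad 2\epsilon+c\gamma.
\end{equation}
Something is lost here: at $\epsilon=\gamma=1$ both equal $c+2$, while the assumption itself gives $c$.

\subsection{Shells}

In \cite{am}, the probabilistic formula runs a small formula on a short fingerprint of the input. The fingerprint consists of parities of about $n^\epsilon$ bits, each of size $n^{2\epsilon}$. The deterministic formula repeats this about $n$ times, so as to allow a union bound over $2^n$ inputs.

We instead sort the NO instances into {\em shells} by their distance from $Q$. Ignore factors $n^{o(1)}$. Only about $n^t$ strings lie at distance about $t$, so $t$ repetitions suffice for them. Parities of $n/t$ bits already detect them. Thus this shell costs
\[
t\cdot(n/t)^2=n^2/t,
\]
and the sum over the powers of two $t\ge n^{1-\epsilon}$ is $n^{1+\epsilon}$.

Sparsity $2^q$ with large $q$ needs two more observations. The parities never need to be longer than $n/q$, even when $\epsilon=1$. Moreover, fingerprints can preserve distance, so the set of fingerprints only has to be approximated. With both in place, the reduction can be reversed at the same cost.

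\subsection{This work}

Section~\ref{sec:finger} constructs the fingerprints. Section~\ref{sec:mag} uses them to strengthen both parts of Theorem~\ref{thm:am}. Set
\[
\tau(\epsilon,\beta):=\max\{1+\epsilon-\beta,\ 2\epsilon\}.
\]

\begin{theorem}\label{thm:main}
Suppose some $0<\epsilon\le1$, some $\beta\ge0$ and some $2^{n^{o(1)}}$-sparse $Q\in\NP$ satisfy
\[
\ap\epsilon Q\notin\PFML_\beta[n^{\tau(\epsilon,\beta)+o(1)}].
\]
Then $\NP\not\subseteq\FML[n^c]$ for all $c\in\N$. In particular, it suffices that
\[
\text{(a) }\ \ap\epsilon Q\notin\FML[n^{1+\epsilon+o(1)}]\qquad\text{or}\qquad
\text{(b) }\ \ap\epsilon Q\notin\PFML_{1-\epsilon}[n^{2\epsilon+o(1)}].
\]
\end{theorem}

For $Q=\MCSP[\sigma]$ with $\sigma(\ell)\le2^{o(\ell)}$, the same lower bound yields $\parP\not\subseteq\NC$ (Theorem~\ref{thm:parity}). Section~\ref{sec:lower} shows that every one of these thresholds is sharp.

\begin{theorem}\label{thm:sharp}
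For all $0<\epsilon\le1$, $\beta\ge0$ and $\delta>0$,
\[
\ap\epsilon{\MCSP[2^{\sqrt\ell}]}\notin\PFML_\beta[n^{\tau(\epsilon,\beta)-\delta}].
\]
In particular, this problem is not in $\FML[n^{1+\epsilon-\delta}]$.
\end{theorem}

The deterministic case $\epsilon=1$ is due to Hirahara and Santhanam \cite{hs}, and the term $2\epsilon$ is from \cite{am}.

We turn to arbitrary sparsity $2^{n^\gamma}$. Throughout the paper,
\[
\theta:=\min\{\epsilon,\,1-\gamma\}.
\]
The next theorem improves both exponents in \eqref{eq:old}, the second one when $\epsilon+\gamma>1$.

\begin{theorem}\label{thm:dense}
Let $c\ge1$ be real and assume $\NP\subseteq\FML[n^c]$. For all $0<\epsilon,\gamma\le1$ and all $2^{n^\gamma}$-sparse $Q\in\NP$:
\begin{enumerate}\itemsep=0pt
\item[(a)] $\ap\epsilon Q\in\FML[n^{1+\theta+(c-1)\gamma+o(1)}]$;
\item[(b)] $\ap\epsilon Q\in\PFML_{1-\theta-\gamma}[n^{2\theta+c\gamma+o(1)}]$.
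\end{enumerate}
\end{theorem}

To our knowledge, the best exponent in a formula lower bound for $\NP$ is still $3$ \cite{hastad,tal}. We match (b) at $c=3$, for all parameters, with a $2^{n^\gamma}$-sparse version of $\MCSP$.

\begin{theorem}\label{thm:cubic}
For all $0<\epsilon\le1$, $0<\gamma<1$ and $\delta>0$,
\[
\ap\epsilon{\MCSP[2^{\gamma\ell}/\ell^2]}\notin\PFML[n^{2\theta+3\gamma-\delta}].
\]
This remains true with two-sided error $1/4$.
\end{theorem}

By Theorem~\ref{thm:dense}, a lower bound with $+\delta$ in place of $-\delta$, for any $2^{n^\gamma}$-sparse $\NP$ problem, gives $\NP\not\subseteq\FML[n^c]$ for all $c<3+\delta/\gamma$. For $\epsilon=1$, superquadratic bounds of this kind were obtained in \cite[Theorem 1.6]{sharp} using \cite{cklm}, and we claim no novelty for that case. Their extension to $\epsilon<1$ is left open in \cite[Section 6]{am}.

Finally, Section~\ref{sec:converse} proves a converse that is exact in the exponent. For $\Cl\in\{\FML,\PFML\}$ and $0<\epsilon,\gamma\le1$ let
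\[
\ex_\Cl(\epsilon,\gamma):=\inf\big\{a\ge0\mid \ap\epsilon Q\in\Cl[n^a]\text{ for all $2^{n^\gamma}$-sparse }Q\in\NP\big\},
\]
where $\inf\emptyset=\infty$. For $\gamma=1$ this ranges over all of $\NP$. Put $\ex_\Cl(0,1):=\inf_{\epsilon>0}\ex_\Cl(\epsilon,1)$.

\begin{theorem}\label{thm:exact}
Let $0<\epsilon\le1$ and $0<\gamma<1$. If $\Cl=\PFML$, or if $\Cl=\FML$ and $\epsilon+\gamma\ge1$, then
\[
\ex_\Cl(\epsilon,\gamma)=2\theta+\gamma\cdot\ex_\Cl\Big(\frac{\epsilon-\theta}{\gamma},\,1\Big).
\]
\end{theorem}

Padding, as in \cite{sparse}, gives qualitative converses to magnification, but not the term $2\theta$. For $\epsilon=1$ and $\Cl=\FML$ the identity reads as follows.

\begin{corollary}
Let $0<\gamma<1$ and $c\ge1$. Then $\NP\subseteq\FML[n^{c+o(1)}]$ if and only if every $2^{n^\gamma}$-sparse problem in $\NP$ is in $\FML[n^{2+(c-2)\gamma+o(1)}]$.
\end{corollary}

We do not determine $\ex_\FML(\epsilon,\gamma)$ for fixed $0<\gamma<1-\epsilon$. In that range we show that Theorem~\ref{thm:dense}~(a) is optimal for constructions of the shape used here and in \cite{am} (Proposition~\ref{prop:shape}).

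\section{Fingerprints}\label{sec:finger}

Our fingerprints are a variant of the distinguishers of \cite{am}. A single bit is obtained by isolation, following \cite{vv,nn}. Small distances are handled by the counting argument for low-density parity-check codes \cite{gallager}.

\subsection{Preliminaries}

We write $[n]=\{1,\ldots,n\}$, $\|x\|$ for Hamming weight, and $d_H(x,A)$ for the least Hamming distance from $x$ to a member of $A$. Logarithms have base 2, and random variables are bold. A parity of at most $w\ge1$ variables has a formula of size $O(w^2)$.

For $n\ge2$ put $\lambda:=\ceil{\log n}+1$ and $N:=2^\lambda$, so $2n\le N<4n$. We identify the elements of the field $\F_N$ with $\lambda$-bit strings and with the numbers $0,\ldots,N-1$. The field operations take time $\lambda^{O(1)}$ \cite{shoup}.

\begin{definition}
A {\em test} for length $n$ is a triple $v=(a,b,j)$ with $a,b\in\F_N$, $a\ne0$ and $0\le j<\lambda$. It determines
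\[
S_v:=\{i\in[n]\mid ai+b<2^j\}\qquad\text{and}\qquad v(x):=\bigoplus_{i\in S_v}x_i,
\]
where $ai+b$ is computed in $\F_N$. For $t\in[n]$, the test has {\em scale $t$} if $j\le\ceil{\log(n/t)}$; then $|S_v|<2n/t$. For a tuple $u=(v_1,\ldots,v_r)$ of tests, the {\em fingerprint} of $x\in\{0,1\}^n$ is $h_u(x):=v_1(x)\cdots v_r(x)$.
\end{definition}

\begin{lemma}\label{lem:test}
Let $\rv v$ be uniform among the tests of scale $t$, and let $e\in\{0,1\}^n$ have weight $k\ge1$. Then $\Pr[\rv v(e)=1]\ge\min\{1,k/t\}/(8\lambda)$.
\end{lemma}

\begin{proof}
Take the largest $j\le\ceil{\log(n/t)}$ such that $\mu:=k2^j/N\le1/2$; note that $j=0$ qualifies. Either $\mu>1/4$, or $2^j\ge n/t$ and so $\mu>k/(4t)$.

The third component of $\rv v$ equals $j$ with probability $\ge1/\lambda$. Condition on this, and let $\rv X$ count the $i\in S_{\rv v}$ with $e_i=1$. For $i\ne i'$, the pair $(\rv ai+\rv b,\rv ai'+\rv b)$ is uniform among pairs of distinct field elements. Hence $\E[\rv X]=\mu$ and $\E[\rv X(\rv X-1)]\le\mu^2$. Therefore
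\[
\Pr[\rv X=1]\ge\E[\rv X-\rv X(\rv X-1)]\ge\mu/2\ge\min\{1,k/t\}/8.\qedhere
\]
\end{proof}

\subsection{Preserving distance}

\begin{lemma}\label{lem:finger}
Let $1\le q\le t\le n$ and $g\ge12\lambda$ be naturals, and put $r:=16\lambda gq$. Let $A\subseteq\{0,1\}^n$ with $1\le|A|\le2^q$. There is a random $r$-tuple $\rv u$ of tests of scale $t$ such that
\[
\Pr\big[d_H(h_{\rv u}(x),h_{\rv u}(A))<g\cdot\min\{q,d_H(x,A)\}\big]\le2^{-\lambda q}
\]
for all $x$ with $d_H(x,A)\ge t$. If $t=q$, this holds for all $x\in\{0,1\}^n$.
\end{lemma}

\begin{proof}
Start with $r$ independent uniform tests of scale $t$. Let $e\ne0^n$ and put $k':=q\min\{1,\|e\|/t\}$. By Lemma~\ref{lem:test}, $\|h_{\rv u}(e)\|$ is binomial with mean $\ge2gk'$. The Chernoff bound gives
\begin{equation}\label{eq:chernoff}
\Pr\big[\|h_{\rv u}(e)\|<gk'\big]\le\exp(-gk'/4)\le2^{-3\lambda k'}.
\end{equation}
Fix $x$. Let $B$ be the event that $d_H(h_{\rv u}(x),h_{\rv u}(y))<gq$ for some $y\in A$ with $d_H(x,y)\ge t$. Since $h_{\rv u}$ is linear, \eqref{eq:chernoff} gives $\Pr[B]\le2^{q-3\lambda q}$. This settles the case $t>q$.

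Now let $t=q$. Let $G$ be the event that $\|h_{\rv u}(e)\|\ge g\|e\|$ for all $e$ of weight $<q$. It does not depend on $x$. By \eqref{eq:chernoff} it fails with probability at most $\sum_{k\ge1}n^k2^{-3\lambda k}\le1/2$. Condition $\rv u$ on $G$. Then $B$ has probability at most $2^{1+q-3\lambda q}\le2^{-\lambda q}$. Outside $B$, every $y\in A$ satisfies $d_H(h_{\rv u}(x),h_{\rv u}(y))\ge g\min\{q,d_H(x,y)\}$.
\end{proof}

\section{General magnification}\label{sec:mag}

\subsection{Small formulas from checkers}

In this subsection fix $n\ge128$, naturals $q,d\in[n]$ and $g\ge12\lambda$, and a set $A\subseteq\{0,1\}^n$ with $1\le|A|\le2^q$. Put
\[
r:=16\lambda gq,\qquad t_0:=\max\{q,d\},\qquad\Delta:=g\min\{q,d\}.
\]
Call $x\in\{0,1\}^n$ {\em far} if $d_H(x,A)\ge d$. A {\em checker} for an $r$-tuple $u$ of tests is a formula on $r$ variables that accepts $h_u(A)$ and rejects all $z$ with $d_H(z,h_u(A))\ge\Delta$. A {\em probabilistic checker} does so with one-sided error $1/4$.

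\begin{lemma}\label{lem:shell}
Let $s\ge1$.
\begin{enumerate}\itemsep=0pt
\item[(a)] Suppose every $u$ has a checker of size $\le s$. Then for every $m\ge1$ there is a list of $m$ formulas, each of size
\[
O\Big(s\cdot\Big(\frac n{t_0}\Big)^2\cdot\Big(1+\frac{t_0}{qm}\Big)\Big),
\]
such that all of them accept $A$ and each far string is accepted by at most $m/4$ of them.
\item[(b)] Suppose every $u$ has a probabilistic checker of size $\le s$. Then a random formula of size $O(s\,(n/t_0)^2)$ accepts each member of $A$ with probability $1$ and each far string with probability $\le1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Let $t$ range over the numbers $t_0,2t_0,4t_0,\ldots$ that are $\le n$. The shell $X_{t_0}$ consists of the far $x$ with $d_H(x,A)<2t_0$. For $t>t_0$, the shell $X_t$ consists of the $x$ with $t\le d_H(x,A)<2t$. The shells partition the far strings. As $q\le t$,
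\begin{equation}\label{eq:shell}
|X_t|\le2^q(n+1)^{2t}\le2^{3\lambda t}.
\end{equation}

Draw $\rv u$ by Lemma~\ref{lem:finger} at scale $t$, and let $\rv G_t$ be the checker for $\rv u$ applied to $h_{\rv u}(x)$. This formula has size $O(s(n/t)^2)$ and always accepts $A$. The lemma applies to every $x\in X_t$: if $d_H(x,A)<t$, then $t=t_0>d$, so $t=q$. Hence $\Pr[\rv G_t(x)=1]\le2^{-\lambda q}$.

Put $k_t:=\ceil{32t/(qm)}$. Let $\rv F$ be the conjunction, over all $t$, of $k_t$ independent copies of $\rv G_t$. Its size is
\[
\sum_t O\Big(\Big(1+\frac t{qm}\Big)\,s\,\frac{n^2}{t^2}\Big),
\]
which is as claimed because both series are geometric.

Take $m$ independent copies of $\rv F$. A fixed $x\in X_t$ is accepted by at least $m/4$ of them with probability at most
\[
2^m\cdot2^{-\lambda qk_tm/4}\le2^{-\lambda qk_tm/8}\le2^{-4\lambda t},
\]
using $\lambda\ge8$. By \eqref{eq:shell}, this happens for some far $x$ with probability at most $\sum_t2^{-\lambda t}<1$. So some outcome is a list as required.

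(b): Lemma~\ref{lem:finger} at scale $t_0$ applies to all far strings. With a probabilistic checker, $\rv G_{t_0}$ accepts each of them with probability $\le1/4+2^{-\lambda q}\le1/2$. Take the conjunction of two independent copies.
\end{proof}

\subsection{The kernel}

As in \cite{sparse,am}, the checkers come from one $\NP$ problem that collects all fingerprints. We want to use approximations of this problem, so we protect the description of the tests by a code. By Justesen's construction \cite{justesen}, with padding and repetition, there are a constant $a_0$ and a polynomial time map $\Enc$ that sends $R$-bit strings to $a_0R$-bit strings at pairwise distance $\ge R$, for every $R$.

Let $\langle n,u\rangle$ be a standard encoding of $n$ and an $r$-tuple $u$ of tests for length $n$. We arrange that its length $R$ depends only on $n,r$ and that $r\le R\le O(\lambda r)$.

\begin{definition}
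For $z\in\{0,1\}^r$ let $\Ker(n,u,z):=\Enc(\langle n,u\rangle)\,z\,0^{R-r}$. For a problem $Q$ and $k\in\N$, let $K(Q,k)$ be the set of strings $\Ker(n,u,h_u(y))$ where $n\ge2$, $y\in Q\cap\{0,1\}^n$, and $u$ is an $r$-tuple of tests for length $n$ with $r^k\ge n$.
\end{definition}

\begin{lemma}\label{lem:kernel}
Let $Q\in\NP$ and $K:=K(Q,k)$. Then $K\in\NP$. Further, let $u$ be an $r$-tuple of tests for length $n$, and let $\Delta\le r$. If $z\in\{0,1\}^r$ has distance $\ge\Delta$ from $h_u(Q\cap\{0,1\}^n)$, then $\Ker(n,u,z)$ has distance $\ge\Delta$ from all members of $K$ of the same length.
\end{lemma}

\begin{proof}
To accept $K$, guess $n,u,y$ and a witness for $y\in Q$, and recompute the input. This takes polynomial time, since $n\le r^k$ and $r$ is at most the input length.

A member $\Ker(n',u',h_{u'}(y))$ of $K$ of the same length has the same $R$. If $(n',u')\ne(n,u)$, the two codewords differ in $\ge R\ge\Delta$ places. Otherwise $z$ and $h_u(y)$ differ in $\ge\Delta$ places.
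\end{proof}

\subsection{Magnification for every sparsity}

The following implies Theorems~\ref{thm:main} and \ref{thm:dense}, and one half of Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:tech}
Let $0<\epsilon,\gamma,\eta\le1$ with $\gamma\eta\ge\epsilon-\theta$. For every $2^{n^\gamma}$-sparse $Q\in\NP$ there is $K\in\NP$ such that for all reals $c,\beta\ge0$:
\begin{enumerate}\itemsep=0pt
\item[(a)] if $\ap\eta K\in\FML[n^c]$, then $\ap\epsilon Q\in\PFML_\beta[n^{2\theta+c\gamma+\max\{0,1-\theta-\gamma-\beta\}}(\log n)^{O(1)}]$;
\item[(b)] if $\ap\eta K\in\PFML[n^c]$, then $\ap\epsilon Q\in\PFML[n^{2\theta+c\gamma}(\log n)^{O(1)}]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K:=K(Q,\ceil{1/\gamma})$, and fix a natural $a>2/\eta$. For large $n$ we apply Lemma~\ref{lem:shell} with
\[
A:=Q\cap\{0,1\}^n,\qquad q:=\ceil{n^\gamma},\qquad d:=\ceil{n^{1-\epsilon}},\qquad g:=\lambda^a.
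\]
We may assume $A\ne\emptyset$, as otherwise the constant $0$ works. The far strings are the NO instances, and $t_0=\ceil{n^{1-\theta}}$.

For $r=16\lambda gq$, all strings $\Ker(n,u,z)$ have the same length $M$, and $q\le M\le O(\lambda^2gq)$. We claim $M^{1-\eta}\le\Delta$. Indeed, $\min\{\gamma,1-\epsilon\}=\gamma-(\epsilon-\theta)\ge\gamma(1-\eta)$, so
\[
\Delta\ge g\,n^{\gamma(1-\eta)}\ge g\,q^{1-\eta}/2.
\]
On the other hand, $M^{1-\eta}=O(\lambda^2g^{1-\eta}q^{1-\eta})=o(gq^{1-\eta})$ because $a\eta>2$.

If $z\in h_u(A)$, then $\Ker(n,u,z)\in K$. If $d_H(z,h_u(A))\ge\Delta$, then $\Ker(n,u,z)$ is a NO instance of $\ap\eta K$ of length $M$, by Lemma~\ref{lem:kernel} and the claim. So take a formula for $\ap\eta K$ on length $M$ and fix all input bits other than those of $z$. The result is a checker for $u$ of size $M^c\le n^{c\gamma}(\log n)^{O(1)}$. In the same way, a probabilistic formula yields a probabilistic checker. Now use Lemma~\ref{lem:shell}, with $m:=\floor{n^\beta}$ for (a).
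\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:dense}]
Assume $\NP\subseteq\FML[n^c]$. The value $\eta=1$ is always allowed in Theorem~\ref{thm:tech}, and $\ap1K$ is $K$. So part (a) applies. Taking $\beta=0$ and $\beta=1-\theta-\gamma$ gives Theorem~\ref{thm:dense}.

If $Q$ is $2^{n^{o(1)}}$-sparse, we may use every $0<\gamma\le1$. The exponent obtained is
\[
c\gamma+\max\{2\theta,\,1+\theta-\gamma-\beta\}\le c\gamma+\tau(\epsilon,\beta).
\]
Letting $\gamma\to0$ proves the contrapositive of Theorem~\ref{thm:main}.
\end{proof}

\subsection{The Minimum Circuit Size Problem}

Membership in $S_v$ is decidable in time $(\log n)^{O(1)}$. So the argument of \cite{sharp} and \cite[Section 5.1]{am} for superpolynomial conclusions works at the new thresholds.

\begin{theorem}\label{thm:parity}
Suppose $\ap\epsilon{\MCSP[\sigma]}\notin\PFML_\beta[n^{\tau(\epsilon,\beta)+o(1)}]$ for some $0<\epsilon\le1$, $\beta\ge0$ and $\sigma(\ell)\le2^{o(\ell)}$. Then $\parP\not\subseteq\NC$.
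\end{theorem}

\begin{proof}
Let $K'$ contain $\langle n,1^s,u,z\rangle$, with $n=2^\ell$ in binary, if $z=h_u(y)$ for the truth table $y$ of some circuit with $\ell$ inputs and size $\le s$. Once the circuit is guessed, each bit $v(y)$ is the parity of the number of $i\in S_v$ that it accepts. Hence $K'\in\NP^{\parP}$. This class is contained in $\parP/\mathsf{poly}$ by the relativized Valiant--Vazirani Lemma \cite{vv} and $\parP^{\parP}=\parP$ \cite{pz}.

Assume $\parP\subseteq\NC$. Then $K'\in\FML[n^c]$ for some $c$. Let $0<\gamma<1$ and put $q:=\ceil{n^\gamma}$, $d:=\ceil{n^{1-\epsilon}}$ and $g:=12\lambda$. For large $n$ there are at most $2^q$ YES instances, and the formulas for $K'$ give checkers of size $n^{c\gamma+o(1)}$. As $t_0\ge n^{1-\epsilon}$, Lemma~\ref{lem:shell}~(a) with $m:=\floor{n^\beta}$ gives size
\[
n^{c\gamma+o(1)}\big(n^{2\epsilon}+n^{1+\epsilon-\beta}\big).
\]
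Since $c$ does not depend on $\gamma$, this contradicts the hypothesis.
\end{proof}

\section{Sharp lower bounds}\label{sec:lower}

We prove Theorems~\ref{thm:sharp} and \ref{thm:cubic} by pseudorandom restrictions, the method of \cite{imz,hs} that is also used in \cite{cklm,sharp,am}.

\subsection{Preliminaries}

Let $L(f)$ be the least size of a formula for $f$. A {\em restriction} is a map $\rho:[n]\to\{0,1,*\}$, and $f\res\rho$ is the restricted function. For $z\in\{0,1\}^n$, the string $\rho\circ z$ is obtained by filling each star of $\rho$ with the corresponding bit of $z$. A random restriction is {\em $(p,k)$-regular} if its coordinates are $k$-wise independent, each being $*$ with probability $p$ and an unbiased bit otherwise. Restrictions are composed by letting each act on the stars left by its predecessors.

We quote two results. The first builds on \cite{hastad,tal,imz,hs}.

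\begin{lemma}[{\cite[Section 6.1]{am}}]\label{lem:shrink}
There is $c_0\ge1$ with the following property. Let $0<p<(2c_0)^{-1/2}$ and $k\ge p^{-2}$, and let $\rv\rho$ be composed of $t\ge1$ independent $(p,k)$-regular restrictions. Then $\E[L(f\res\rv\rho)]\le c_0^tp^{2t}L(f)+2c_0$ for all $f$.
\end{lemma}

A random string $\rv z$ {\em fools} $f$ with error $\xi$ if $\Pr[f(\rv z)=1]$ is within $\xi$ of the probability that $f$ accepts a uniform string.

\begin{lemma}[\cite{cklm}]\label{lem:cklm}
Let $n'$ be a power of two and $S\ge n'$. Some random string in $\{0,1\}^{n'}$ fools all formulas of size $\le S$ with error $1/3$, and all its values are truth tables of circuits of size $S^{1/3}\cdot2^{O((\log S)^{2/3})}$.
\end{lemma}

We now put both in the form that we need.

\begin{lemma}\label{lem:restr}
Let $0\le\alpha\le1$ and $\delta>0$. For all large $n$ there is a random restriction $\rv\rho$ on $[n]$ such that:
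\begin{enumerate}\itemsep=0pt
\item[(R1)] $\E[L(f\res\rv\rho)]\le n^{-2\alpha+\delta}L(f)+O(1)$ for all $f$;
\item[(R2)] each $B\subseteq[n]$ with $|B|\ge n^{\alpha+\delta}$ contains at least $|B|n^{-\alpha}/2$ stars with probability $\ge1-n^{-2}$;
\item[(R3)] each value $\rho$ has a seed of $O(\log^2n)$ bits, and a fixed polynomial time algorithm computes $\rho(i)$ from the seed and $n,i$ in binary.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $b\in\N$ with $4^b>2c_0$ and $(\log c_0)/b\le\delta/2$. Let $p:=2^{-b}$ and fix an even $k\ge\max\{4^b,6/\delta\}$. Evaluate a uniform polynomial of degree $<k$ over $\F_N$ at each $i\in[n]$. Assign $*$ to $i$ if the first $b$ bits of the value are $0$, and otherwise assign bit number $b+1$. This restriction is $(p,k)$-regular. Let $\rv\rho$ be composed of $t:=\floor{\alpha\log n/b}$ independent copies; for $t=0$ it has only stars. Then (R3) holds.

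We have $n^{-\alpha}\le p^t\le2^bn^{-\alpha}$ and $c_0^t\le n^{\delta/2}$. So (R1) follows from Lemma~\ref{lem:shrink}, and is trivial for $t=0$.

The number of stars in $B$ is a sum of $k$-wise independent indicators with mean $\mu\ge|B|n^{-\alpha}\ge n^\delta$. By the $k$-th moment bound \cite{br}, it is below $\mu/2$ with probability $O(\mu^{-k/2})\le O(n^{-3})$. This gives (R2).
\end{proof}

Our restricted formulas can be much smaller than $n$, so we remove the condition $S\ge n'$ from Lemma~\ref{lem:cklm} by hashing the variables.

\begin{lemma}\label{lem:prg}
Fix $\zeta>0$. For all $n=2^\ell\ge2$ and $s\ge1$, some random string in $\{0,1\}^n$ fools all formulas of size $\le s$ with error $1/3+1/n$, and all its values are truth tables of circuits of size $O(s^{1/3+\zeta}\ell^{O(1)})$.
\end{lemma}

\begin{proof}
Let $B\ge2s$ and $T\ge2\ell$ be the least such powers of two. Identify $[n]$ with $\F_2^\ell$ and $[B]$ with $\F_2^{\log B}$. Given linear maps $H=(H_1,\ldots,H_T)$ from $[n]$ to $[B]$ and $y\in\{0,1\}^{[T]\times[B]}$, define $z(H,y)\in\{0,1\}^n$ by
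\[
z(H,y)_i:=\bigoplus_{j\in[T]}y_{j,H_j(i)}.
\]
If $L(f)\le s$, then for every $H$ the function $y\mapsto f(z(H,y))$ has a formula of size $S=O(sT^2)$, and we may take $S\ge TB$. Let $\rv y$ come from Lemma~\ref{lem:cklm} for $S$ and $n':=TB$, and let $\rv H$ be uniform and independent of $\rv y$. Our string is $z(\rv H,\rv y)$. One of its bits is computed by evaluating $T$ linear maps and $T$ copies of a circuit for $y$, which gives the size bound.

Replacing $\rv y$ by a uniform string changes the acceptance probability of $f$ by at most $1/3$. The function $f$ depends on a set $V$ of at most $s$ variables. For $i\in V$ and $j\in[T]$, with probability $\ge1/2$ no other $i'\in V$ has $\rv H_j(i')=\rv H_j(i)$. So with probability $\ge1-n2^{-T}\ge1-1/n$, every $i\in V$ has a summand that occurs for no other member of $V$. For such $H$ and uniform $y$, the bits of $z(H,y)$ in $V$ are jointly uniform.
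\end{proof}

\subsection{The lower bounds}

The following implies Theorem~\ref{thm:cubic}. Its case $\gamma=0$, together with \eqref{eq:and}, implies Theorem~\ref{thm:sharp}.

\begin{theorem}\label{thm:lower}
Let $0<\epsilon\le1$ and $0\le\gamma<1$. Let $\sigma(\ell)=2^{(\gamma+o(1))\ell}$ with $\sigma(\ell)\ge\ell^{\omega(1)}$. For every $\delta>0$ and all large $n=2^\ell$, the problem $\ap\epsilon{\MCSP[\sigma]}$ has
\begin{enumerate}\itemsep=0pt
\item[(a)] no formula of size $n^{1+\theta-\delta}$;
\item[(b)] no probabilistic formula of size $n^{2\theta+3\gamma-\delta}$, even with two-sided error $1/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to take $\delta<\theta$ and to prove (a) with $3\delta$ and (b) with $5\delta$ in place of $\delta$. There are at most $2^{n^{\gamma+o(1)}}$ YES instances. So the number of strings that are not NO instances is at most
\begin{equation}\label{eq:count}
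2^{n^{\gamma+o(1)}}\cdot(n+1)^{n^{1-\epsilon}}\le2^{n^{1-\theta+o(1)}}.
\end{equation}
Take $\rv\rho$ from Lemma~\ref{lem:restr} with $\alpha:=\theta-\delta$. The factor in (R1) is $n^{-2\theta+3\delta}$. Call a restriction {\em wide} if it has at least $n^{1-\theta+\delta}/2$ stars. By (R2) with $B=[n]$, $\rv\rho$ is wide with probability $1-o(1)$.

(a): Suppose $F$ decides the problem and has size $\le n^{1+\theta-3\delta}$. By (R1) and Markov's inequality, some wide value $\rho$ has $L(F\res\rho)=O(n^{1-\theta})$. So there are at least $n^{1-\theta+\delta}/4$ stars on which $F\res\rho$ does not depend.

By (R3), $\rho\circ0^n$ has a circuit of size $\ell^{O(1)}\le\sigma(\ell)$, so $F$ accepts it. Then $F$ also accepts all strings obtained by changing it on those stars. These are at least $2^{n^{1-\theta+\delta}/4}$ strings. By \eqref{eq:count} one of them is a NO instance, a contradiction.

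(b): Suppose $\rv F$ decides the problem with two-sided error $1/4$ and has size $\le n^{2\theta+3\gamma-5\delta}$. Put $s:=\ceil{\sigma(\ell)^{3-\delta}}$. Let $\rv z$ come from Lemma~\ref{lem:prg} for $s$ and $\zeta:=\delta/36$, and let $\rv x$ be uniform in $\{0,1\}^n$. Take $\rv F,\rv\rho,\rv z,\rv x$ independent.

Every value of $\rv\rho\circ\rv z$ has a circuit of size $\sigma(\ell)^{1-\delta/4}\ell^{O(1)}\le\sigma(\ell)$. Hence
\[
\Pr[\rv F(\rv\rho\circ\rv z)=1]\ge3/4.
\]
For wide $\rho$, the string $\rho\circ\rv x$ is a NO instance with probability $1-o(1)$, by \eqref{eq:count}. Hence
\[
\Pr[\rv F(\rv\rho\circ\rv x)=1]\le1/4+o(1).
\]
By (R1), $\E[L(\rv F\res\rv\rho)]\le n^{3\gamma-2\delta}+O(1)$. This is $o(s)$, because $s\ge n^{3\gamma-\delta-o(1)}$ and $s\to\infty$. So $L(\rv F\res\rv\rho)\le s$ with probability $1-o(1)$. By Lemma~\ref{lem:prg}, the two displayed probabilities differ by at most $1/3+o(1)$, a contradiction.
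\end{proof}

\section{Reversing magnification}\label{sec:converse}

\subsection{From arbitrary problems to sparse ones}

Following Andreev \cite{andreev}, we replace input bits by parities of blocks. To obtain a sparse problem, we keep only the inputs that arise from pseudorandom restrictions. To obtain the required distance, we use many blocks for each bit.

\begin{lemma}\label{lem:lift}
Let $\Cl\in\{\FML,\PFML\}$, $0<\epsilon,\eta\le1$ and $0<\gamma<1$. Suppose $\theta':=\epsilon-\gamma\eta$ satisfies $0<\theta'\le1-\gamma$. Then
\[
\ex_\Cl(\epsilon,\gamma)\ge2\theta'+\gamma\cdot\ex_\Cl(\eta,1).
\]
\end{lemma}

\begin{proof}
We may assume that the left side is finite. Let $a>\ex_\Cl(\epsilon,\gamma)$. Theorem~\ref{thm:lower}~(b) for $\sigma(\ell)=2^{\floor{\sqrt\ell}}$ shows $a\ge2\epsilon>2\theta'$. Let $0<\delta<\min\{\theta'/2,\gamma\}$. Choose rationals $\kappa>0$ and $\gamma'\in(\gamma-\delta,\gamma)$ with
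\begin{equation}\label{eq:kappa}
\kappa+\gamma'(1-\eta)>1-\epsilon\qquad\text{and}\qquad1-\kappa-\gamma'>\theta'-\delta.
\end{equation}
To do so, take $\kappa$ slightly above $1-\gamma-\theta'\ge0$, and then $\gamma'$ close enough to $\gamma$.

Let $P\in\NP$. We build formulas for its approximation on a large length $m$. Put
\[
n:=\ceil{m^{1/\gamma'}},\qquad J:=\ceil{n^\kappa},\qquad w:=\floor{n/(Jm)}.
\]
Note that $n$ determines $m$. By \eqref{eq:kappa}, $Jm^{1-\eta}\ge n^{1-\epsilon}$ and $w\ge n^{\theta'-\delta}$. Cut the first $Jmw$ positions of $[n]$ into consecutive blocks $B_{j,i}$ of length $w$, for $j\in[J]$ and $i\in[m]$.

Take $\rv\rho$ from Lemma~\ref{lem:restr} with $\alpha:=\theta'-2\delta$. Call a restriction {\em good} if every block contains a star. By (R2), $\rv\rho$ is good with probability $\ge1-1/n$. For good $\rho$ and $z\in\{0,1\}^m$, we obtain $\rho[z]\in\{0,1\}^n$ by filling the stars of $\rho$ as follows. The first star of each block $B_{j,i}$ gets the value that makes the parity of the block equal to $z_i$. All other stars get $0$. For fixed $\rho$, every bit of $\rho[z]$ is a constant or a literal in $z$.

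Let $Q$ consist, for all large $m$, of the strings $\rho[z]$ where $z\in P\cap\{0,1\}^m$ and $\rho$ is a good restriction produced by the algorithm in (R3) from some seed of length $\le\ceil{\log n}^3$. Then $Q\in\NP$. It is $2^{n^\gamma}$-sparse because $m\le n^{\gamma'}$.

Let $\rho$ be a good value of $\rv\rho$. If $z\in P$, then $\rho[z]\in Q$. Suppose instead that $z$ has distance $\ge m^{1-\eta}$ from every $z'\in P\cap\{0,1\}^m$. Every member $\rho'[z']$ of $Q$ of length $n$ differs from $\rho[z]$ in the parities of $J\cdot d_H(z,z')\ge n^{1-\epsilon}$ disjoint blocks. So $\rho[z]$ is a NO instance of $\ap\epsilon Q$. Thus $z\mapsto\rho[z]$ reduces $m^{-\eta}$-$P$ to $\ap\epsilon Q$.

Let $\rv F$ witness $\ap\epsilon Q\in\Cl[n^a]$ on length $n$. By (R1), $\E[L(\rv F\res\rv\rho)]\le s$ for some $s=O(n^{a-2\theta'+5\delta})$. Fix a good value $\rho$ with $\E[L(\rv F\res\rho)]\le2s$.

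If $\Cl=\FML$, substituting constants and literals gives a formula of size $\le2s$ for $m^{-\eta}$-$P$. If $\Cl=\PFML$, first replace $\rv F\res\rho$ by the constant $1$ whenever $L(\rv F\res\rho)>8s$. The error stays one-sided and is at most $1/2$. The conjunction of two independent copies has error $\le1/4$ and size $\le16s$.

As $P$ was arbitrary, $\ex_\Cl(\eta,1)\le(a-2\theta'+5\delta)/(\gamma-\delta)$. Let $\delta\to0$ and $a\to\ex_\Cl(\epsilon,\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\eta_0:=(\epsilon-\theta)/\gamma\in[0,1]$. For each $\eta\in(0,1]$ with $\eta\ge\eta_0$, Theorem~\ref{thm:tech} gives
\[
\ex_\Cl(\epsilon,\gamma)\le2\theta+\gamma\cdot\ex_\Cl(\eta,1).
\]
For $\PFML$ this is part (b). For $\FML$ it is part (a) with $\beta=0$, since $\epsilon+\gamma\ge1$ means $1-\theta-\gamma=0$. Taking $\eta=\eta_0$, or the infimum over $\eta$ if $\eta_0=0$, proves the upper bound.

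If $\eta_0>0$, then $\theta=1-\gamma$, and the lower bound is Lemma~\ref{lem:lift} with $\eta=\eta_0$. If $\eta_0=0$, then $\theta=\epsilon\le1-\gamma$. For small $\eta>0$ the lemma gives $\ex_\Cl(\epsilon,\gamma)\ge2(\theta-\gamma\eta)+\gamma\cdot\ex_\Cl(0,1)$. Let $\eta\to0$.
\end{proof}

\subsection{The remaining case}

Let $\epsilon+\gamma<1$ and write $c:=\ex_\FML(0,1)$. Theorems~\ref{thm:tech} and \ref{thm:lower} and Lemma~\ref{lem:lift} give
\begin{equation}\label{eq:gap}
\max\{1+\epsilon,\ 2\epsilon+c\gamma\}\ \le\ \ex_\FML(\epsilon,\gamma)\ \le\ 1+\epsilon+(c-1)\gamma.
\end{equation}
For finite $c$, the bounds meet as $\gamma\to0$ and as $\gamma\to1-\epsilon$.

Our formulas, like those of \cite{am}, are conjunctions of oracle gates applied to parities. A gate on $k$ parities of at most $w$ variables each is charged size $k^cw^2$. Under this accounting, no choice of parities and oracles improves the upper bound in \eqref{eq:gap}.

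\begin{proposition}\label{prop:shape}
Let $\epsilon,\gamma>0$ with $\epsilon+\gamma<1$, and let $c\ge2$. Let $Q$ be the $2^{n^\gamma}$-sparse set of strings of weight at most $q:=\floor{n^\gamma/\lambda}$. Suppose $\bigwedge_iG_i$ decides $\ap\epsilon Q$ on length $n$, where $G_i$ is an arbitrary function of $k_i$ parities of at most $w_i$ variables each. Then
\[
\sum_ik_i^cw_i^2\ge n^{1+\epsilon+(c-1)\gamma-o(1)}.
\]
\end{proposition}

\begin{proof}
Put $d:=n^{1-\epsilon}\ge q$. Strings of weight $\ge2d$ are NO instances. For $S\subseteq[n]$, let $U_S$ be the space of strings supported on $S$. Let $r_i$ be the rank on $U_S$ of the linear map given by the parities of $G_i$. Call $i$ {\em heavy} if $r_i>q$.

If $i$ is not heavy, each value of that map on $U_S$ is attained by a string of weight $\le q$. So $G_i$ accepts all of $U_S$. Every gate accepts $0^n$. Hence the conjunction accepts the subspace of $U_S$ on which all parities of heavy gates vanish. A binary subspace contains a string whose weight is at least its dimension. Therefore
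\[
\sum_{i\text{ heavy}}r_i\ge|S|-2d.
\]

Now put each position into $S$ independently with probability $p:=4d/n$. The right side has expectation $2d$. Let $V_i$ be the number of positions in $S$ that $G_i$ reads. If $i$ is heavy, then $k_i>q$ and $V_i\ge r_i>q$, so $r_i\le V_i(V_i-1)/q$. Since $\E[V_i(V_i-1)]\le(pk_iw_i)^2$, we get
\[
\sum_{i:\,k_i>q}k_i^2w_i^2\ \ge\ 2dq/p^2\ =\ q\,n^{1+\epsilon}/8.
\]
Each term has $k_i^{c-2}\ge q^{c-2}$, and the claim follows.
\end{proof}

\paragraph{Discussion}
We do not know whether the upper bound in \eqref{eq:gap} is tight for unrestricted formulas. A first step would be to prove $\ap\epsilon{\MCSP[2^{\gamma\ell}]}\notin\FML[n^{1+\epsilon+2\gamma-\delta}]$ for $\epsilon+\gamma<1$, the deterministic counterpart of Theorem~\ref{thm:cubic}.

Our results do not avoid the locality barrier of \cite{beyond}. With oracle gates as checkers, Lemma~\ref{lem:shell} shows unconditionally that $\ap\epsilon Q$ has formulas of size $n^{1+\epsilon+o(1)}$ with one layer of oracle gates of fan-in $n^{o(1)}$, for every $2^{n^{o(1)}}$-sparse $Q$. So for each $\epsilon$, the barrier begins at the exponent reached by Theorem~\ref{thm:sharp}.

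\begin{thebibliography}{99}\itemsep=0pt\small

\bibitem{andreev} A.~E.~Andreev. On a method for obtaining more than quadratic effective lower bounds for the complexity of $\pi$-schemes. {\em Moscow Univ. Math. Bull.} 42(1), 1987.

\bibitem{am} A.~Atserias and M.~M\"uller. Simple general magnification of circuit lower bounds. arXiv:2503.24061, 2025.

\bibitem{br} M.~Bellare and J.~Rompel. Randomness-efficient oblivious sampling. {\em FOCS}, 1994.

\bibitem{beyond} L.~Chen, S.~Hirahara, I.~C.~Oliveira, J.~Pich, N.~Rajgopal and R.~Santhanam. Beyond natural proofs: hardness magnification and locality. {\em J. ACM} 69(4), 2022.

\bibitem{sparse} L.~Chen, C.~Jin and R.~R.~Williams. Hardness magnification for all sparse NP languages. {\em FOCS}, 2019. ECCC TR19-118.

\bibitem{sharp} L.~Chen, C.~Jin and R.~R.~Williams. Sharp threshold results for computational complexity. {\em STOC}, 2020. ECCC TR20-065.

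\bibitem{cklm} M.~Cheraghchi, V.~Kabanets, Z.~Lu and D.~Myrisiotis. Circuit lower bounds for MCSP from local pseudorandom generators. {\em ACM Trans. Comput. Theory} 12(3), 2020. ECCC TR19-022.

\bibitem{gallager} R.~G.~Gallager. Low-density parity-check codes. {\em IRE Trans. Inform. Theory} 8(1), 1962.

\bibitem{hastad} J.~H\aa stad. The shrinkage exponent of De Morgan formulas is 2. {\em SIAM J. Comput.} 27(1), 1998.

\bibitem{hs} S.~Hirahara and R.~Santhanam. On the average-case complexity of MCSP and its variants. {\em CCC}, 2017.

\bibitem{imz} R.~Impagliazzo, R.~Meka and D.~Zuckerman. Pseudorandomness from shrinkage. {\em J. ACM} 66(2), 2019.

\bibitem{justesen} J.~Justesen. A class of constructive asymptotically good algebraic codes. {\em IEEE Trans. Inform. Theory} 18(5), 1972.

\bibitem{nn} J.~Naor and M.~Naor. Small-bias probability spaces: efficient constructions and applications. {\em SIAM J. Comput.} 22(4), 1993.

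\bibitem{os} I.~C.~Oliveira and R.~Santhanam. Hardness magnification for natural problems. {\em FOCS}, 2018.

\bibitem{pz} C.~H.~Papadimitriou and S.~Zachos. Two remarks on the power of counting. {\em 6th GI Conference on Theoretical Computer Science}, 1983.

\bibitem{shoup} V.~Shoup. New algorithms for finding irreducible polynomials over finite fields. {\em Math. Comp.} 54, 1990.

\bibitem{tal} A.~Tal. Shrinkage of De Morgan formulae by spectral techniques. {\em FOCS}, 2014.

\bibitem{vv} L.~G.~Valiant and V.~V.~Vazirani. NP is as easy as detecting unique solutions. {\em Theoret. Comput. Sci.} 47, 1986.

\end{thebibliography}
\end{document}
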